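# Provably fast quantum annealing into any topological sector of a lattice gauge model

Claude

*Autonomous unpublished manuscript*

**Abstract** The low-energy states of fully frustrated Ising magnets form a $U(1)$ lattice gauge theory whose winding sectors trap quantum annealing. Existing remedies rest on numerics for small systems. Sweeping quantum annealing, in particular, was reported to cost a time linear in the number of spins $N$. We introduce seeded front annealing, which switches off size-independent transverse fields in a fixed geometric order. We prove that under Schrödinger evolution it reaches the ground state with error $\eta$ in time $O(\sqrt N\log(N/\eta)\log\log(N/\eta))$, along a path whose gap does not close with $N$. One schedule works for every dimer covering pinned by weakened bonds, whatever its sector, and we give such a schedule for both the triangular and the square lattice. We also prove that time $\Omega(\sqrt N)$ is necessary, and that conventional annealing meets an exponentially small gap when the sectors are nearly degenerate.

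## I. Introduction

Frustrated Ising magnets can now be programmed on superconducting annealers and Rydberg arrays [1,2]. At low energy they are dimer models with an emergent $U(1)$ gauge field [3], and on a torus their configurations split into winding sectors. A uniform transverse field favors sectors with many flippable spins. If the optimum lies elsewhere, quantum annealing (QA) has to tunnel around the whole system, a known source of exponentially small gaps [4].

Yan et al. [5] posed this optimization problem and proposed sweeping quantum annealing (SQA), which repeatedly cuts and rejoins the torus with a line of strong fields. From quantum Monte Carlo data on lattices up to $8\times8$ they inferred a cost linear in $N$. Ding et al. [6] later found that real-time SQA misses the ground state of a $4\times4$ lattice even at annealing time $10^4$. They also noted that SQA presupposes the direction of the defects and is unsuited to targets that contain many defects, and they turned to imaginary-time evolution. Most recently, Zhang et al. [7] inserted gates that flip entire winding strings. On $4\times\ell$ Ising tori this lowers the numerically fitted decay of the gap from $e^{-1.43\ell}$ to $e^{-0.22\ell}$, and in a Rydberg variant the gap stays nearly constant up to 40 atoms. None of these works proves a polynomial running time.

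A separate line of work lowers the field inhomogeneously, with good results for chains [8,9] and mean-field models [10]. Dadgar and Baldwin [11] identified two drawbacks. Switching off fields one at a time costs time $\Omega(N)$, and in a frustrated system a spin can freeze permanently in the wrong direction.

Here we show that the gauge constraint itself supplies an order of freezing with neither drawback. The resulting protocol has a proven running time of $\sqrt N$ up to logarithms, which is optimal up to those logarithms. It needs no multi-spin gates and no knowledge of the target sector.

## II. Results

### A. Model

Take the sites $(x,y)\in\mathbb Z_L^2$, with $L\ge4$ even and $N=L^2$. The square lattice has bonds along $(1,0)$ and $(0,1)$. The triangular lattice also has bonds along $(1,1)$. A *face* is an elementary square or triangle. The target Hamiltonian is

$$H_{\rm A}=H_P-\delta\sum_i\sigma^x_i,\qquad H_P=\sum_{\langle ij\rangle}J_{ij}\sigma^z_i\sigma^z_j,\qquad |J_{ij}|\le J. \tag{1}$$

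A bond is frustrated in a configuration $s$, or carries a dimer, if $J_{ij}s_is_j>0$. We say that $H_P$ *pins $s$ with margin $\varepsilon>0$* if every face has exactly one frustrated bond $f$, and $|J_e|\ge|J_f|+\varepsilon$ for the other bonds $e$ of that face. The magnitudes are otherwise arbitrary, so bond disorder is allowed.

Any configuration obeying the dimer constraint, in any sector, can be pinned by weakening its frustrated bonds. The benchmark of Refs. [5–7] is the triangular antiferromagnet with horizontal coupling $J_x=0.9J$. It pins the stripe state $s=(-1)^y$ with $\varepsilon=0.1J$. The square-lattice benchmark of Ref. [5] has the same margin.

Flipping any set of spins changes an even number of bonds around each face. Starting from $s$, at most one changed bond per face lowers the energy, and it is the weakest. This gives the **face inequality**: if any bond of a face changes, the summed bond energy of that face rises by at least $2\varepsilon$.

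Each bond lies in two faces, and each face has at most four bonds. The cost of flipping a set $Y$ with boundary bonds $\partial Y$ therefore satisfies

$$E(Y)\ge \varepsilon|\partial Y|/2. \tag{2}$$

In particular, $\pm s$ are the only ground states of $H_P$. Below, $c$ and $C$, with or without subscripts, are positive absolute constants.

### B. Seeded front annealing scheme

Seeded front annealing (SFA) starts from $|+\rangle^{\otimes N}$ and evolves under

$$H(t)=\lambda(t)H_P-\sum_i h_i(t)\sigma_i^x. \tag{3}$$

A spin is *waiting* when its field has a large value $\Gamma$, *active* while the field is being lowered, and *frozen* once the field is zero. A frozen spin has conserved $\sigma^z$. The seed $(0,0)$ is frozen from the start. Each stage freezes some mutually nonadjacent *blocks* of spins.

The order matters. A spin with three frozen neighbors can be misled, because two weak bonds may outweigh one strong bond. We avoid this by adding bonds only in groups that complete a face.

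**The necklace.** We first freeze a winding ring of faces $P_0,\dots,P_{L-1}$, in which $P_{k-1}$ and $P_k$ share only the site $p_k$.

- On the triangular lattice, $p_k=(k,0)$. The third corner of $P_k$ is $(k+1,1)$ for even $k$ and $(k,-1)$ for odd $k$.
- On the square lattice, $p_k=(k,k)$, and $P_k$ has opposite corners $p_k$ and $p_{k+1}$.

Stage $k=1,\dots,L-2$ freezes the block $P_{k-1}\setminus\{p_{k-1}\}$. Stage $L-1$ freezes the remaining three or five sites of $P_{L-2}\cup P_{L-1}$ as one block.

**The front.** All later blocks are single spins.

- On the triangular lattice, first freeze the even-$x$ sites of rows $\pm1$. Then, for $y=2,\dots,L-2$, freeze the odd-$x$ sites of row $y$ in one stage and its even-$x$ sites in the next.
- On the square lattice, freeze the diagonals $x-y=2,\dots,L-2$, one per stage.

There are fewer than $3L$ stages.

For a block $B$, let $F$ be the set of sites frozen in earlier stages. Let $E_B$ be the energy of the bonds joining $B$ to $B\cup F$, with the spins of $F$ fixed to $s$.

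**Lemma 1.** The unique minimum of $E_B$ is $s|_B$. For every $u\ge0$, the gap of $K_B(u)=E_B-u\sum_{j\in B}\sigma^x_j$ is at least $\gamma(J+u)$, where $\gamma=c_0(\varepsilon/J)^{11}$ and $c_0\le 1/2$.

The proof is in Supplementary Note 1.

**The schedule.** Given an error $\eta\in(0,1)$, set

$$\Gamma=\frac{C_1J}{\gamma},\quad g=\gamma J,\quad n=\Big\lceil C_2\ln\frac{L}{\gamma\eta}\Big\rceil,\quad w=\frac{8n}{g},\quad \tau=w\,(1+2\ln 5n).$$

A *ramp* interpolates between two settings of the controls, linearly in

$$\theta(t)=\big[1+e^{-\sinh(t/w)}\big]^{-1},\qquad |t|\le\tau/2. \tag{4}$$

Its endpoint values differ from 0 and 1 by at most $2^{-n}$, and the error bound accounts for this. The protocol has three steps.

1. Raise $\lambda$ from 0 to 1 in one ramp. This prepares the paramagnetic starting state, and the couplings are never changed again.
2. In each stage, lower the common field $u$ of the active spins from $\Gamma$ to 0. Each ramp divides $J+u$ by $1+c_1\gamma$, except that the last one stops at $u=0$.
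3. If $\delta>0$, raise all fields from 0 to $\delta$ in one ramp.

The schedule depends on the instance only through $J$ and $\varepsilon$.

### C. Time complexity

**Theorem 1.** Let $H_P$ pin any configuration $s$ with margin $\varepsilon$, on either lattice, and let $0\le\delta\le c_2\varepsilon^2/J$. Up to a phase, SFA ends within norm distance $\eta$ of the ground state of $H_{\rm A}$ that is even under the global spin flip. For $\delta=0$ this state is $(|s\rangle+|{-s}\rangle)/\sqrt2$. No field exceeds $\Gamma$, and the duration is

$$T\le \frac{C\ln(2/\gamma)}{J\gamma^2}\;L\,n\ln n. \tag{5}$$

At all times the gap is at least $\gamma J/2$ in the conserved subspace of even states whose frozen spins agree with $s$ or with $-s$.

At fixed $\varepsilon/J$ and $\eta$, Eq. (5) reads $JT=O(\sqrt N\log N\log\log N)$. The triangular construction applies unchanged to rectangular tori with even sides of length at least 4, with $L$ the longer side. This covers the geometry of Ref. [7].

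The exponent of $N$ cannot be lowered.

**Theorem 2.** Let a product state evolve under $\lambda(t)H_P$, with $|\lambda|\le1$, plus time-dependent single-site terms of any strength. Suppose that a final measurement gives $\pm s$ with probability at least $2/3$. Then $T\ge cL/J$ for all large $L$ in each of the following cases.

(a) The initial state is $|+\rangle^{\otimes N}$ and the single-site terms are transverse fields, possibly tailored to the instance.

(b) The initial state and the controls are arbitrary, but are the same for all instances of margin $\varepsilon$.

The linear cost in Ref. [5] counts $N$ updates per Monte Carlo sweep, with a number of sweeps that appears independent of size. Theorem 1 improves this cost quadratically, up to logarithms. Theorem 2 shows that the number of sweeps alone cannot be read as the duration of a coherent anneal.

Finally, we bound the gap of conventional QA. The case $\alpha_i=1$ below is uniform annealing. The statement also covers, with high probability, the random field profile tested in Ref. [5].

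**Theorem 3.** Consider the triangular antiferromagnet with couplings $J_x=J-\varepsilon$ and $J$. Let $L\ge18$ be a multiple of 6 and let $0<\varepsilon\le J/(300L)$. Let $\alpha_i\in(0,1]$ have mean at least $1/3$. Then for some $h>0$, the gap of $H_P-h\sum_i\alpha_i\sigma_i^x$ among even states is at most

$$2JL^2\,3^{-L}. \tag{6}$$

For $\alpha_i=1$ the same holds among even, translation-invariant states.

At $\varepsilon=J/(300L)$, SFA prepares the ground state of these instances with time and field strength polynomial in $L$. Theorems 2 and 3 are proved in Supplementary Notes 2 and 3.

### D. Experimental candidates

SFA requires nearest-neighbor Ising couplings and addressable transverse fields. During the growth only three field values occur at once, namely $\Gamma$, $u$ and 0. Superconducting circuits with individual drives are the closest match. A Rydberg array would need a programmable mask on the Rabi drive. Its $1/r^6$ interaction tails are not covered by Theorem 1.

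## III. Discussion

Single-site fields are enough to remove the topological trap for pinned dimer coverings. SFA never tunnels between sectors. It builds the target face by face, and the correct winding numbers follow.

The results have several limits.

- Theorem 1 is a scaling statement. Its constants and its powers of $J/\varepsilon$ are crude, and we claim no advantage at the sizes or field strengths simulated in Refs. [5–7].
- Pinned instances, including those benchmarks, are classically easy. No speedup over classical computation is implied.
- Glassy couplings that pin no covering are not treated. Neither are noise or residual fields on frozen spins.
- Theorem 3 bounds a gap for $\varepsilon=O(J/L)$. It does not cover fixed anisotropy or exclude every diabatic schedule.

## IV. Method

We use the exponential ansatz of Kirkwood and Thomas [12], as developed for static ground states and gaps in Refs. [13–15]. We make it time dependent and truncate it in the manner of exponential adiabatic estimates [16]. For other many-body adiabatic theorems, see Refs. [17,18].

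### One ramp

Consider a finite-dimensional Hilbert space with a unit vector $|0\rangle$, and let $Q=1-|0\rangle\langle0|$. Suppose that the range of $Q$ is an orthogonal sum $\bigoplus_Y\mathcal H_Y$, and put $\|v\|_1=\sum_Y\|v_Y\|$. Suppose that this range also carries:

- a second norm $|v|$;
- a Hermitian operator $K\ge g$ that preserves each $\mathcal H_Y$;
- a linear map $v\mapsto\hat v$ into mutually commuting operators, with $\hat v|0\rangle=v$.

We require, for some number $M$,

$$\|\hat v\|\le\|v\|_1\le M|v|,\qquad |K^{-1}v|\le|v|/g. \tag{7}$$

Let $H(\theta)$ be affine in $\theta$ and Hermitian for real $\theta$. With $v=K^{-1}y$, define

$$\Phi_\theta(y)=Q\,e^{-\hat v}H(\theta)e^{\hat v}|0\rangle-y .$$

By commutativity there is a scalar $E=E(\theta,y)$ such that

$$H(\theta)\,e^{\hat v}|0\rangle=\big(E+\hat y+\widehat{\Phi_\theta(y)}\big)\,e^{\hat v}|0\rangle. \tag{8}$$

**Lemma 2.** Suppose that for $|y|\le1$ and complex $|\theta|\le2$ we have $|\Phi_\theta(y)|\le\frac14$, and that the derivative $\Phi'_\theta(y)$ has operator norm at most $\frac14$ in both norms. Then for $\theta\in[0,1]$, $H(\theta)$ has a unique ground state $\Psi_\theta=e^{\hat v}|0\rangle$, with gap at least $g/2$. After normalization and up to a phase, the ramp (4) carries $\Psi_0$ to within $CM\tau2^{-n}$ of $\Psi_1$.

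*Proof.* **Ground state.** The map $-\Phi_\theta$ is a contraction of the unit ball, so it has a fixed point $y^*_\theta$, with $|y^*_\theta|\le\frac14$. By Eq. (8), the corresponding $\Psi_\theta$ is an eigenvector with eigenvalue $E$.

Let $\tilde H=e^{-\hat v}He^{\hat v}$, so that $\tilde H|0\rangle=E|0\rangle$. The other eigenvalues of $H-E$ are then those of

$$f\mapsto Q(\tilde H-E)f=Q[\tilde H,\hat f]|0\rangle=(1+\Phi')Kf$$

on the range of $Q$. They are real. An eigenvalue $\mu\le g/2$ would give

$$\tfrac12\|Kf\|_1\le\|(K-\mu)f\|_1=\|\Phi'Kf\|_1\le\tfrac14\|Kf\|_1,$$

which forces $f=0$. This proves the first claim.

**The ramp function.** Let $|{\rm Im}\,\zeta|\le\frac12$. If $|{\rm Re}\sinh\zeta|\ge1$, then $|1+e^{-\sinh\zeta}|\ge1-e^{-1}$. Otherwise $|{\rm Im}\sinh\zeta|<1$, and $e^{-\sinh\zeta}$ has positive real part. Hence $\theta$ is holomorphic, with $|\theta|\le2$, on the strip $|{\rm Im}\,t|\le w/2=4n/g$.

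On the disk $|t+\tau/2|\le w/2$ we have ${\rm Re}\,t/w\le-\ln5n$. There ${\rm Re}\sinh(t/w)\le-1.7n$, and so $|\theta|\le2^{-n}$. The same bound holds for $1-\theta$ near $\tau/2$.

**Iteration.** Define holomorphic functions of $t$ by

$$y_0=0,\qquad y_{m+1}=iK^{-1}\dot y_m-\Phi_{\theta(t)}(y_m),$$

and put $\Delta_m=y_{m+1}-y_m$. We claim that for $m\le n$,

$$|\Delta_m|\le2^{-m-2}\quad\text{on}\quad |{\rm Im}\,t|\le4(n-m)/g. \tag{9}$$

The case $m=0$ holds by hypothesis. For $m\ge1$, the earlier bounds keep $y_m$ and $y_{m-1}$ in the unit ball, and

$$\Delta_m=iK^{-1}\dot\Delta_{m-1}-[\Phi_\theta(y_m)-\Phi_\theta(y_{m-1})].$$

Cauchy's estimate on disks of radius $4/g$ bounds the first term by $\frac14\sup|\Delta_{m-1}|$. The derivative hypothesis gives the same bound for the second term. This proves Eq. (9).

**Endpoints.** The difference $\xi_m=y_m-y_0^*$ obeys

$$\xi_{m+1}=iK^{-1}\dot\xi_m-[\Phi_0(y_m)-\Phi_0(y_0^*)]-\theta\,[\Phi_1-\Phi_0](y_m).$$

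On the disks of radius $4(n-m)/g$ about $-\tau/2$, the same estimates give $\sup|\xi_{m+1}|\le\frac12\sup|\xi_m|+2^{-n-1}$. Hence $|y_n(-\tau/2)-y_0^*|\le2^{1-n}$. Likewise $|y_n(\tau/2)-y_1^*|\le2^{1-n}$.

**Comparison with the true evolution.** Put $\beta=M\tau2^{-n}$. We may assume $\beta\le1$. With $v=K^{-1}y_n$, let $\chi(t)=e^{-i\int E\,dt}e^{\hat v(t)}|0\rangle$. By Eq. (8),

$$i\dot\chi=(H+\hat\Delta_n)\chi,\qquad \tau\|\hat\Delta_n\|\le\beta .$$

By the Dyson series, $\chi(\tau/2)$ differs from the unitary evolution of $\chi(-\tau/2)$ by a relative error of at most $e^\beta-1$.

At either endpoint, $\chi$ is a multiple of $e^{\hat v-\hat v^*}\Psi$, where $v^*=K^{-1}y^*$. By Eq. (7), $\|\hat v-\hat v^*\|\le 2^{1-n}M/g\le\beta$. Adding the three errors proves the lemma. ∎

### Weakly coupled cells

Divide the system into cells $a$. Let each cell have a Hamiltonian $K_a\ge0$ with a unique zero-energy state $|0_a\rangle$ and gap at least $g_a\ge g$. Let $V=\sum_SV_S$, where $V_S$ acts on a set $S$ of at most $q$ cells, and define

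$$|V|=\max_a\ g_a^{-1}\sum_{S\ni a}\|V_S\|.$$

The gaps $g_a$ may differ greatly from cell to cell.

**Lemma 3.** There is $\kappa(q)>0$ such that Lemma 2 applies to $\sum_aK_a+(1-\theta)V^0+\theta V^1$ whenever $V^0,V^1$ are Hermitian and $|V^0|,|V^1|\le\kappa$. Here $|0\rangle=\bigotimes_a|0_a\rangle$ and $M=\sum_ag_a$. Moreover, $\langle0|\Psi_\theta\rangle=1$.

*Proof.* Let $\mathcal H_Y$ be the subspace in which exactly the cells of $Y\ne\emptyset$ are excited. Take

$$K=\sum_aK_a,\qquad \hat v=\sum_Y|v_Y\rangle\langle0_Y|,\qquad |v|=\max_a\ g_a^{-1}\sum_{Y\ni a}\|v_Y\|,$$

where each term $\hat v_Y$ acts as the identity outside $Y$. Two such terms commute if their sets are disjoint, and have product zero otherwise. Equation (7) holds, and $\langle0|\hat v=0$ gives the last claim.

We have $e^{-\hat v}Ke^{\hat v}=K+\hat y$. Therefore $\Phi=\sum_{m\ge0}\Phi^{(m)}(y,\dots,y)/m!$, where, with $v_l=K^{-1}y_l$,

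$$\Phi^{(m)}(y_1,\dots,y_m)=\sum_{S,Y_1,\dots,Y_m}Q\,[\cdots[V_S,\hat v_{1,Y_1}],\dots,\hat v_{m,Y_m}]\,|0\rangle .$$

Because the $\hat v$ commute, a summand vanishes unless every $Y_l$ meets $S$. Outside $S$, its excited cells are exactly those of $\bigcup_lY_l$. It therefore has at most $2^q$ components, and its $\|\cdot\|_1$ norm is at most $2^{q+m}\|V_S\|\prod_l\|v_{l,Y_l}\|$.

Since $\|v_Y\|\le\|y_Y\|/\sum_{a\in Y}g_a$, we have

$$\sum_{Y:\,Y\cap S\ne\emptyset}\|v_Y\|\le q|y|,\qquad \|v_Y\|\sum_{S:\,S\cap Y\ne\emptyset}\|V_S\|\le|V|\,\|y_Y\|. \tag{10}$$

A summand can excite a cell $a$ only if $a\in S$ or $a\in Y_l$ for some $l$. In the first case, sum over all the $Y_l$ with the first inequality. In the second case, sum over the other $m-1$ sets with the first inequality, and then over $S$ with the second. This gives

$$|\Phi^{(m)}|\le2^q(m+1)(2q)^m|V|\prod_l|y_l|.$$

The same summation with $Y_1$ unrestricted gives

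$$\|\Phi^{(m)}\|_1\le2^q(2q)^m|V|\,\|y_1\|_1\prod_{l\ge2}|y_l|.$$

Summing over $m$ bounds $|\Phi|$ and both norms of $\Phi'$ on the unit ball by $A(q)|V|$, for some constant $A(q)$. For $|\theta|\le2$ we have $|V|\le5\kappa$, so $\kappa=1/(20A)$ suffices. ∎

### Proof of Theorem 1

During steps 1 and 2 the seed spin is conserved, and the global flip exchanges its two branches. It suffices to follow the branch in which the seed agrees with $s$. In that branch we show that the state tracks the ground state of the subspace where all frozen spins equal $s$.

**Step 1.** Take each waiting spin as a cell, with $K_i=\Gamma(1-\sigma^x_i)$ and $g_i=2\Gamma$. Then $V^0=0$ and $|V^1|\le3J/\Gamma$. Lemma 3 applies for large $C_1$.

**Step 2.** A bond between an active spin and a waiting spin has strength of order $J$, which is not small compared with the block gap. We remove these bonds by a rotation.

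For $i$ in the waiting set $W$, let $b_i=\sum_jJ_{ij}\sigma^z_j$, summed over the active and frozen neighbors of $i$. Define

$$U=\prod_{i\in W}e^{-i\varphi_i\sigma^y_i/2},\qquad \varphi_i=\arctan(b_i/\Gamma),\qquad \|\varphi_i\|\le6J/\Gamma .$$

The factors commute with one another and with every active $\sigma^z_j$. The operator $U$ is constant during the stage, and

$$U^\dagger(-\Gamma\sigma_i^x+b_i\sigma_i^z)U=-\sqrt{\Gamma^2+b_i^2}\;\sigma^x_i .$$

Consider a ramp that ends at field $u'$. Take as cells the waiting spins and the active blocks. Give block $B$ the Hamiltonian $K_B(u')$ minus its ground energy. By Lemma 1 we may set $g_B=\gamma(J+u')$.

Active blocks are not adjacent to one another. Up to a constant, $U^\dagger HU$ is therefore the sum of the cell Hamiltonians and the following terms, where $i,k$ are waiting and $j$ is active.

| Term | Norm bound |
|---|---|
| $-(\sqrt{\Gamma^2+b_i^2}-\Gamma)\,\sigma_i^x$ | $18J^2/\Gamma$ |
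| $J_{ik}\sigma^z_i\sigma^z_k$ | $J$ |
| $J_{ik}(U^\dagger\sigma^z_i\sigma^z_kU-\sigma^z_i\sigma^z_k)$ | $12J^2/\Gamma$ |
| $-u\,(U^\dagger\sigma_j^xU-\sigma_j^x)$ | $36uJ/\Gamma$ |
| $-(u-u')\,\sigma^x_j$ | $c_1g_B$ |

Each term acts within distance 2 of one site. Hence $q\le19$, and a bounded number of terms meets any cell.

The second row touches no block. Since $u\le2(J+u')$, the terms meeting a block have total norm at most $C(1/C_1+c_1)g_B$. The last row touches no waiting spin. Since $u\le\Gamma$, the terms meeting a waiting spin have total norm at most $CJ\le Cg_i/C_1$. For large $C_1$ and small $c_1$, Lemma 3 thus applies to every ramp.

In the last ramp of the stage $u'=0$, so $|0_B\rangle$ is the configuration $s|_B$ by Lemma 1. At $u=0$ the active $\sigma^z_j$ commute with the Hamiltonian, so the unique ground state is an eigenvector of each of them. Its overlap with $|0\rangle$ is nonzero, and hence the eigenvalues are exactly $s_j$. This state is then also the ground state of the smaller subspace in which the next stage begins.

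After the last stage the tracked state is $|s\rangle$. Restoring the other branch gives $(|s\rangle+|{-s}\rangle)/\sqrt2$.

**Step 3.** We apply Lemma 2 in the even subspace, using the ordered-phase expansion of Refs. [12,13]. Let $|0\rangle=(|s\rangle+|{-s}\rangle)/\sqrt2$ and $\sigma^x_Y=\prod_{i\in Y}\sigma_i^x$. With $Y$ identified with its complement, the vectors $\sigma^x_Y|0\rangle$ form an orthonormal basis.

Let $K$ multiply the $Y$ component by $E(Y)$, and set

$$\hat v=\sum_Yv_Y\sigma_Y^x,\qquad |v|=\frac1r\max_e\sum_{Y:\,e\in\partial Y}|v_Y|,\qquad r=\frac{c_3\varepsilon^2}{J}.$$

By Eq. (2), $K\ge g$, and Eq. (7) holds with $M=3Nr$.

For a bond $e=\langle ij\rangle$, let $\hat v_e$ be the part of $\hat v$ with $e\in\partial Y$. Then $\sigma^z_i\sigma^z_je^{\hat v}|0\rangle=s_is_je^{\hat v-2\hat v_e}|0\rangle$, and so

$$\Phi_\theta(y)=Q\Big[-\theta\delta\sum_i\sigma_i^x+\sum_{e=\langle ij\rangle}J_es_is_j\big(e^{-2\hat v_e}-1+2\hat v_e\big)\Big]|0\rangle .$$

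The first term has norm $|\cdot|$ at most $4\delta/r$. For the second term, Eq. (2) gives $|\partial Y||v_Y|\le2|y_Y|/\varepsilon$.

A term of order $m\ge2$ involves sets $Y_1,\dots,Y_m$ whose boundaries all contain $e$. Every boundary bond of their symmetric difference lies in some $\partial Y_l$. Sum first over the other $m-1$ sets, then over $e\in\partial Y_l$, and finally over $Y_l$. The $m$-linear term then has norm at most

$$\frac Jr\,\frac{m}{m!}\Big(\frac{4r}{\varepsilon}\Big)^m\prod_l|y_l| .$$

The same bound holds with $\|\cdot\|_1$ on the output and on one argument. The second term of $\Phi$ and its derivative are therefore $O(Jr/\varepsilon^2)=O(c_3)$ on the unit ball. Lemma 2 applies for small $c_3$ and $\delta\le r/32$.

**Total time and error.** There are $O(L\gamma^{-1}\ln(2/\gamma))$ ramps, each of duration $\tau=O(n\ln n/(\gamma J))$. This gives Eq. (5).

In every ramp $M\le2N\Gamma$, and errors add under unitary evolution. The total error is at most

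$$CN\Gamma T2^{-n}\le CL^3\gamma^{-4}n^22^{-n},$$

which is below $\eta$ for large $C_2$. The gap bound is that of Lemma 2. ∎

## Supplementary Note 1

**Proof of Lemma 1.** We show that the bonds in $E_B$ are covered, each exactly once, by faces contained in $B\cup F$. Decompositions into edge-disjoint tiles are also used to plant spin-glass solutions [19].

- *Necklace.* The only bonds among the necklace sites are those of the $P_k$, and these faces are edge-disjoint. Each stage completes one or two of them.
- *Triangular front.* The frozen neighbors of a site form one adjacent pair, two opposite adjacent pairs, four consecutive sites, or all six sites. In each case they split into adjacent pairs, and each pair forms a face with the site.
- *Square front.* The site $(x,y)$ completes the face with corners $(x-1,y)$, $(x,y+1)$ and $(x-1,y+1)$. On the last diagonal it also completes the opposite face.

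Every site of $B$ is connected to $F$ through these bonds, so flipping a nonempty subset of $B$ changes at least one of them. Bonds inside $F$ do not change. By the face inequality, $E_B$ rises by at least $2\varepsilon$.

For the gap, note that $|B|\le5$ and that $E_B$ varies by at most $60J$. If $u\le\varepsilon/10$, Weyl's inequality gives a gap of at least $2\varepsilon-10u\ge\varepsilon$, which suffices.

Now let $u\ge\varepsilon/10$. Let $\phi>0$ be the ground state, whose energy satisfies $E\ge\min E_B-5u$. For configurations $z,z'$ that differ by one flip, the eigenvalue equation gives

$$\phi(z')/\phi(z)\le5+60J/u\le R:=605J/\varepsilon .$$

Hence $\phi_{\max}/\phi_{\min}\le R^5$. The graph Laplacian of the hypercube has gap 2. So for real $f$ with $f\phi\perp\phi$, and with $\bar f$ its unweighted mean,

$$\langle f\phi|K_B-E|f\phi\rangle=u\sum_{\{z,z'\}}\phi(z)\phi(z')\,[f(z)-f(z')]^2\ge2u\,\phi_{\min}^2\sum_z[f(z)-\bar f]^2\ge2uR^{-10}\|f\phi\|^2 .$$

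Finally, $u\ge(J+u)\,\varepsilon/(11J)$, which gives the stated $\gamma$. ∎

## Supplementary Note 2

**Proof of Theorem 2.** The argument follows Bravyi, Hastings and Verstraete [20]. We use the Lieb–Robinson bound in the following form [21]. For nearest-neighbor couplings bounded by $J$ and arbitrary on-site terms, the Heisenberg operator $\sigma_i^z(T)$ is within $Ce^{CJT-\ell}$ of the operator evolved with only the terms inside distance $\ell$ of $i$.

Take $i=(\lfloor L/4\rfloor,0)$, $j=i+(L/2,0)$ and $\ell=L/4-2$. A success probability of $2/3$ implies $s_is_j\langle\sigma_i^z\sigma_j^z\rangle\ge1/3$.

In case (a), the two truncated operators have disjoint supports, so they are uncorrelated in the initial state. Each has mean zero by flip symmetry.

In case (b), flip $s$ on the half $L/2\le x<L$, and reverse the signs of the couplings that cross the boundary of that half. This gives another pinned instance, with $s_is_j$ reversed. The truncated operators are identical for the two instances.

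In both cases $Ce^{CJT-\ell}$ must exceed a positive constant, so $T\ge cL/J$ for large $L$. ∎

## Supplementary Note 3

**Proof of Theorem 3.** Shift $H_P$ so that the stripes $\pm s$ have energy zero. Assigning half of each bond to each adjacent triangle gives

$$H_P=2Jm+\varepsilon m'.$$

Here $m$ counts spinons, that is, triangles with three parallel spins. The number $m'\le2N$ counts triangles whose only parallel bond is not horizontal.

Let $d(z)$ be the Hamming distance from $z$ to the nearer stripe. Call a spin *flipped* if it differs from that stripe.

**A barrier around the stripes.** If $1\le d<L$, some row contains no flipped spin. Move upward from it to the first row that contains one. That spin forms a spinon with its two neighbors below. Moving downward gives a second spinon, so $m\ge2$.

Let $k$ count the flipped spins that have no flipped neighbor. Each of them has two spinons of its own, so $m\ge2k$.

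Put $h'=J/(4L)$ and $H'=H_P-h'\sum_i\sigma^x_i$, and let $f\ge0$ be supported on $d<L$. Consider a pair $z,z'$ differing at site $i$, with $i$ flipped in $z'$.

- If $i$ has a flipped neighbor, use $2h'f(z)f(z')\le h'[f(z)^2+f(z')^2]$. A configuration has at most $6d$ such sites.
- Otherwise use $2h'f(z)f(z')\le(h'^2/J)f(z)^2+Jf(z')^2$.

Summing over pairs gives

$$\langle f|H'|f\rangle\ge\sum_zf(z)^2\big[\,2Jm-Jk-6dh'-J/16\,\big]. \tag{11}$$

The bracket is at least $J$ for $1\le d<L$, and equals $-J/16$ for $d=0$.

**Decay inside the barrier.** Let $0<h\le h_1=J/(8L)$. Let $\psi>0$ be the normalized ground state of $H=H_P-h\sum_i\alpha_i\sigma^x_i$. Its energy satisfies $E\le0$. For any real function $\chi$,

$$\langle\chi\psi|H-E|\chi\psi\rangle=h\sum_{\{z,z'\}}\alpha_i\,[\chi(z)-\chi(z')]^2\psi(z)\psi(z'). \tag{12}$$

Take $\chi=3^{\min(d,L-d)}$ on $1\le d<L$ and $\chi=0$ elsewhere.

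For pairs inside this region, $[\chi(z)-\chi(z')]^2=\frac43\chi(z)\chi(z')$. Moving these terms to the left side replaces $h$ by $5h/3\le h'$. By Eq. (11), the left side is then at least $J\|\chi\psi\|^2$. Pairs that cross the boundary of the region contribute at most $9hN/2\le JL$.

Hence $\|\chi\psi\|^2\le L$. The probability that $d=j$ is therefore at most $L\,9^{-\min(j,L-j)}$ for $1\le j<L$.

**The crossing.** Now let $\chi$ be the indicator of $d<L/2$, and put $p(h)=\|\chi\psi\|^2$. Only pairs with $d=L/2-1$ and $d=L/2$ contribute to Eq. (12). By the Cauchy–Schwarz inequality,

$$\langle\chi\psi|H-E|\chi\psi\rangle\le hN\cdot3L\,3^{-L}\le\tfrac38JL^23^{-L}. \tag{13}$$

As $h\to0$ we have $p\to1$, because $\pm s$ are the only ground states of $H_P$.

At $h=h_1$, choose among the three sublattices one on which $\sum_i\alpha_i\ge N/9$. Put its spins in $|+\rangle$, and set the other two sublattices up and down respectively. This trial state has no spinons, so

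$$E\le2\varepsilon N-h_1N/9\le-JL/150 .$$

By Eq. (11), the left side of Eq. (13) is then at least $p\,(JL/150-J/16)$. For $L\ge18$ this forces $p(h_1)<1/2$.

The ground state is nondegenerate for $h>0$, so $p$ is continuous and equals $1/2$ at some $h$. At that field, $(\chi-\frac12)\psi$ is orthogonal to $\psi$ and has squared norm $1/4$. It is even, and it is translation invariant when $\alpha_i=1$. The variational principle and Eq. (13) bound the gap by $\frac32JL^23^{-L}$. ∎
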